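\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,dsfont,fullpage}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\sS}{\mathcal S}
\newcommand{\sT}{\mathcal T}
\newcommand{\ind}{\mathds 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\medskip\paragraph{\textbf{\upshape #1}}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Recovering max-stable random sup-measures]{Recovering max-stable random sup-measures\\ from their extremal coefficients}
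\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The law of a max-stable random sup-measure on $d$ points is encoded by its tail dependence functional, and that of a Choquet random sup-measure by its $2^d-1$ extremal coefficients. We ask how many of these values determine all the others up to a constant factor. If they are selected in advance, the answer is $\exp(d^{1/2+o(1)})$. If they are selected one after another, $\exp(d^{1/3+o(1)})$ values suffice for every max-stable law, while no polynomial in $d$ and $1/\eps$ achieves the factor $1+\eps$. When the sets in the LePage series have a common size, sequential selection lowers the number from $\exp(d^{1/2+o(1)})$ to $O(d^4)$ and permits exact simulation. Superpolynomial lower bounds persist for stationary models.
\end{abstract}

\maketitle

\section{Introduction}

Extremal coefficients are the usual numerical summaries of dependence between extremes \cite{ST,Mo}. The coefficient $\theta(K)$ is the scale of the largest value over a set $K$ of sites. Molchanov and Strokorb \cite{MS} placed these numbers in the theory of capacities: $\theta$ is completely alternating, and each such capacity belongs to exactly one law of a \emph{Choquet random sup-measure} (CRSM), see also \cite{SS}. On $d$ sites this description has $2^d-1$ parameters, and a general max-stable law requires its whole tail dependence functional $\ell$. In applications only a few values are specified, and one has to ask what they imply for the rest \cite{YSC}.

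The purpose of this paper is to make the correspondence quantitative. How many values of $\theta$, or of $\ell$, determine all the others up to a given factor?

Completely alternating capacities on a finite set are known in computer science as coverage functions. The approximate inclusion--exclusion formula of Linial and Nisan \cite{LN} recovers them from $\exp(O(\sqrt d\log d))$ values, and we know of no better general bound for a constant factor. Polynomially many values yield the factor $O(\sqrt d\log d)$ \cite{GHIM}, and give exact recovery if the representing measure has polynomially many atoms \cite{CH}. Each coverage function has a $(1+\eps)$-approximation with few atoms \cite{BDF}, but its construction samples from the representing measure, which is not available here. The exponential lower bounds in \cite{BEM} concern perturbed values, whereas our values are exact.

Section~\ref{sec:prelim} recalls the necessary notions and introduces \emph{fixed} and \emph{sequential designs}. Section~\ref{sec:fixed} shows that the exponent $1/2$ is sharp for fixed designs. This holds even if arbitrary random weight functions are allowed, the margins are standardised, and the sets in the LePage series, called \emph{storms}, all have the same size.

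Section~\ref{sec:size} gives a procedure that \emph{simulates a storm exactly} from the extremal coefficients. If the storm sizes lie in a range of bounded width, polynomially many sequentially chosen coefficients are enough both for simulation and for recovery.

Section~\ref{sec:general} contains the main result: sequential designs \emph{pass below the exponent $1/2$ for all max-stable laws}. The exponent $1/3$ comes from balancing the elimination argument of Babai, Frankl and Simon \cite{BFS} against Chebyshev polynomials, as in the work of Diakonikolas, Kane and Ren \cite{DKR} on learning disjunctions from examples. The new step is to build one-sided approximations out of extremal coefficients alone. These certify a candidate model on all sets at once, so that no examples are needed. The table summarises the numbers of values for a fixed factor $\alpha>1$.

\begin{center}
\renewcommand{\arraystretch}{1.3}
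\begin{tabular}{l|c|c}
 & fixed design & sequential design\\ \hline
max-stable laws with unit margins & $\exp(d^{1/2+o(1)})$ & at most $\exp(d^{1/3+o(1)})$\\
CRSMs with storms of one size & $\exp(d^{1/2+o(1)})$ & $O(d^4)$
\end{tabular}
\end{center}

Section~\ref{sec:lower} proves that a general CRSM requires $d^{c\log(1/\eps)}$ coefficients for the factor $1+\eps$, however they are chosen. We do not close the gap between this \emph{lower bound} and the upper bound. In particular, it remains open whether polynomially many values suffice for a fixed factor. Section~\ref{sec:stat} transfers the lower bounds to \emph{stationary} models.

\section{Capacities, avoidance functionals and designs}
\label{sec:prelim}

Let $\EE=\{1,\dots,d\}$ with $d\geq2$. The letters $C$ and $c$ denote positive absolute constants that may change from line to line.

\head{Max-stable random sup-measures.}
A random sup-measure $X(K)=\max_{x\in K}X(\{x\})$ is \emph{max-stable} if, for each $f:\EE\to\R_+$,
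\[
\P\Big\{\max_x f(x)X(\{x\})\leq t\Big\}=\exp\{-\ell(f)/t\},\qquad t>0.
\]
The functional $\ell$ is homogeneous, monotone and subadditive. The extremal coefficients are $\theta(K)=\ell(\ind_K)$. We assume that all $\theta(\{x\})$ are positive, and speak of \emph{unit margins} if they equal one. By \cite[Lemma~3.5]{MS} and the Choquet theorem, extremal coefficient functionals are exactly the set-functions
\begin{equation}\label{eq:choquet}
\theta(K)=\nu(\{F:\;F\cap K\neq\emptyset\}),
\end{equation}
where $\nu$ is a finite measure on the non-empty subsets of $\EE$. Its atoms are the \emph{storms}. The CRSM associated with $\theta$ satisfies
\begin{equation}\label{eq:crsm}
\ell(f)=\int_0^\infty\theta(\{f\geq t\})\,dt,\qquad
X(K)=\theta(\EE)\bigvee_{i\geq1}\Gamma_i^{-1}\ind_{\Xi_i\cap K\neq\emptyset}.
\end{equation}
The second equality holds in law, with the successive points $\Gamma_i$ of a unit Poisson process and independent sets $\Xi_i$ distributed as $\nu/\theta(\EE)$, see \cite[Th.~3.7, Cor.~4.5]{MS}.

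\head{Avoidance functionals.}
Put $v_S(F)=\ind_{F\cap S=\emptyset}$, so that $v_Sv_T=v_{S\cup T}$. For a measure $\mu$ on all subsets of $\EE$, write $Q_\mu(S)=\int v_S\,d\mu$. Let $K_x=\{y\in K:\;y<x\}$. Splitting according to the first point of $F\cap K$ gives
\begin{equation}\label{eq:first}
1-v_K(F)=\sum_{x\in K}\ind_{x\in F}\,v_{K_x}(F).
\end{equation}
Denote by $\nu_x$ the normalised restriction of $\nu$ to $\{F:\;x\in F\}$. Since $\ind_{x\in F}v_S=v_S-v_{S\cup\{x\}}$,
\begin{equation}\label{eq:palm}
Q_{\nu_x}(S)=\frac{\theta(S\cup\{x\})-\theta(S)}{\theta(\{x\})},\qquad
\theta(K)=\sum_{x\in K}\theta(\{x\})\,Q_{\nu_x}(K_x).
\end{equation}

\head{Designs.}
A \emph{design} is a possibly randomised rule that evaluates $\ell$ exactly at finitely many functions and then returns a functional $\hat\ell$. It is \emph{fixed} if the functions are chosen before any value is seen, and \emph{sequential} otherwise. We count evaluations and place no limit on computing time.

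\begin{definition}
A design \emph{recovers} a class of laws \emph{within the factor} $\alpha>1$ if, for each law in the class, with probability at least $2/3$,
\[
\hat\ell(f)\leq\ell(f)\leq\alpha\hat\ell(f)\qquad\text{for all } f.
\]
\end{definition}

The distribution function of $X$ is then known with uniform error at most $(\alpha-1)/e$. For a CRSM it suffices, by \eqref{eq:crsm}, to obtain these bounds for $\theta$. Moreover, one value $\ell(f)$ is then a combination of at most $d$ extremal coefficients, taken at sets that depend only on $f$.

\begin{lemma}\label{lem:grid}
Let $0<\eps\leq1/2$ and $J=\lceil\log(d/\eps)/\log(1+\eps)\rceil$. Given $f$ with $\max f=1$, round its values down to the grid $\{0\}\cup\{(1+\eps)^{-j}:\;0\leq j\leq J\}$ and call the result $g$. If $X$ has unit margins, then $\ell(g)\leq\ell(f)\leq(1+2\eps)\ell(g)$.
\end{lemma}
\begin{proof}
We have $g\leq f\leq(1+\eps)g+\eps/d$, while $\ell(1)\leq d$ and $\ell(g)\geq1$.
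\end{proof}

\head{Chebyshev polynomials.}
Let $T_k$ be the Chebyshev polynomial of degree $k$. For $m\geq2$, put
\[
q_{k,m}(a)=T_k\Big(\frac{m+1-2a}{m-1}\Big)\Big/\,T_k\Big(\frac{m+1}{m-1}\Big).
\]
Then $q_{k,m}(a)=\prod_{i=1}^k(1-a/z_i)$ with $z_i\in[1,m]$. The denominator equals $\cosh\big(k\log\frac{\sqrt m+1}{\sqrt m-1}\big)$. Since $|T_k(y)|\leq1$ for $|y|\leq1$ and $|T_k(y)|\leq|2y|^k$ otherwise,
\begin{equation}\label{eq:cheb}
\cosh(2k/\sqrt m)\,|q_{k,m}(a)|\leq
\begin{cases}1,&1\leq a\leq m,\\ (8a/m)^k,&a>m.\end{cases}
\end{equation}

\section{Fixed designs}
\label{sec:fixed}

\head{Margins of low order.}
The first statement is the bound of \cite{LN} in the present language.

\begin{proposition}\label{prop:LN}
For each $k\geq1$ there are constants $c_S$ such that, for every max-stable $X$, the functional $\hat\ell(f)=\sum_{|S|\leq k}c_S\,\ell(f\ind_S)$ satisfies $\hat\ell\leq\ell\leq\coth^2(k/\sqrt d)\,\hat\ell$.
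\end{proposition}
\begin{proof}
Let $p=(1-q_{k,d})/(1+1/\cosh(2k/\sqrt d))$. Then $p(0)=0$, and $\tanh^2(k/\sqrt d)\leq p\leq1$ on $[1,d]$ by \eqref{eq:cheb}. The function $p(|F|)$ is a polynomial of degree $k$ in the $v_{\{x\}}(F)$ and vanishes at $F=\emptyset$. Hence it equals $\sum_{|S|\leq k}c_S(1-v_S(F))$. Now integrate with respect to the measure that represents the extremal coefficient functional $S\mapsto\ell(f\ind_S)$ in \eqref{eq:choquet}.
\end{proof}

The weights in the next proof are those of \v Spalek's dual polynomial \cite{Sp}.

\begin{lemma}\label{lem:pair}
Let $k\geq1$, $M\geq2$ and $m\geq Mk^2$ be integers. There are exchangeable random subsets $Z_0,Z_1$ of $\{1,\dots,m\}$ such that $Z_0\cap S$ and $Z_1\cap S$ have the same law whenever $|S|\leq k$, while $\P\{Z_0\neq\emptyset\}\leq4/(M-1)$ and $\P\{Z_1\neq\emptyset\}=1$.
\end{lemma}
\begin{proof}
On the $k+2$ nodes $0,1,M,4M,\dots,k^2M$ define $\omega(z)=\prod_{z'\neq z}(z'-z)^{-1}$. Up to a common sign these are the weights of a divided difference, so that $\sum_z\omega(z)z^i=0$ for $0\leq i\leq k$. We have $\omega(0)>0>\omega(1)$. Furthermore,
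\[
\prod_{1\leq i\leq k,\;i\neq j}|i^2-j^2|=\frac{(k-j)!\,(k+j)!}{2j^2},
\]
whence
\[
\frac{|\omega(Mj^2)|}{\omega(0)}=\frac{2}{Mj^2-1}\cdot\frac{(k!)^2}{(k-j)!\,(k+j)!}\leq\frac{2}{(M-1)j^2}.
\]
Let $|Z_0|$ and $|Z_1|$ follow the normalised positive and negative parts of $\omega$, respectively, and let each set be uniform given its size. The two claims about emptiness follow. Given $|Z_i|=z$, the probability of avoiding $S$ is $\binom{m-z}{|S|}/\binom m{|S|}$, a polynomial in $z$ of degree $|S|$. So the avoidance probabilities agree for $|S|\leq k$, and these determine the laws of the traces.
\end{proof}

\head{The sharp exponent.}
The sets $Z_0$ and $Z_1$ are told apart by a single large test set. To defeat an arbitrary design, we attach to them a hidden set which almost every large test set hits. A related obstruction is Razborov's bound on the approximate rank of the disjointness matrix \cite{Ra}.

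\begin{theorem}\label{thr:fixed}
Fix $\alpha>1$. Let $N$ be the least number of evaluations in a fixed design that recovers one of the following classes within the factor $\alpha$: all max-stable laws with unit margins, all CRSMs, or all CRSMs with unit margins and storms of one size. There are $c_\alpha,C_\alpha>0$ such that, for all large $d$,
\[
c_\alpha\sqrt d\leq\log N\leq C_\alpha\sqrt d\log d.
\]
\end{theorem}
\begin{proof}
\textsl{Upper bound.} For CRSMs, apply Proposition~\ref{prop:LN} to indicator functions, with $k$ a large multiple of $\sqrt d$. For general laws, apply it to the rounded functions from Lemma~\ref{lem:grid} with a small $\eps$. This uses at most $(d(J+1)+1)^k$ values.

\textsl{Lower bound.} It suffices to treat the last class. Put
\[
B=\lfloor2\alpha\rfloor+1\geq3,\qquad m=\Big\lfloor\frac d{B(B+2)}\Big\rfloor,\qquad M=4B+1,\qquad k=\lfloor\sqrt{m/M}\rfloor.
\]
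Take $Z_0,Z_1$ from Lemma~\ref{lem:pair}, and let $p=\P\{1\in Z_0\}=\P\{1\in Z_1\}$. Partition $\EE$ into sets $A_j,A_j',G_j$, $1\leq j\leq B$, and a remainder $R$. Here $A_j$ and $A'_j$ are copies of $\{1,\dots,m\}$ and $|G_j|=(B-1)m$, so that $|R|\geq Bm$. Write $A=\bigcup A_j$ and $A'=\bigcup A_j'$.

Let $\lambda_{ij}$ be the law of the union of $G_j$, the copy of $Z_i$ in $A_j$, and the copy of its complement in $A_j'$. Let $\lambda$ be the uniform law on the subsets of $R$ of size $Bm$. Define
\[
\nu^{(i)}=\sum_{j=1}^B\lambda_{ij}+(1-p)\delta_A+p\,\delta_{A'}+\frac{|R|}{Bm}\lambda,\qquad i=0,1.
\]
Both CRSMs have unit margins and storms of size $Bm$. Since $\theta_i(A)=B\,\P\{Z_i\neq\emptyset\}+1-p$, we have $\theta_0(A)\leq2$ and $\theta_1(A)\geq B>2\alpha$. Thus no output is correct for both models.

If $\theta_0(S)\neq\theta_1(S)$, then, for some $j$, the set $S$ misses $G_j$ and has more than $k$ points in $A_j\cup A_j'$. Choose the labelled partition uniformly at random. Given $A_j\cup A_j'\cup G_j$, the probability of this event is at most $(2/(B+1))^k\leq2^{-k}$. A fixed design involves at most $dN$ sets $S$, so it sees different values in the two models with probability at most $dNB2^{-k}$. Its two success probabilities therefore add up to at most $1+dNB2^{-k}$. Their sum is at least $4/3$, so that $N\geq2^k/(3dB)$.
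\end{proof}

\section{Storms of restricted size}
\label{sec:size}

\head{Exact simulation.}
Computing the mass of a storm $F$ by inclusion--exclusion takes $2^{|F|}$ coefficients. The next result avoids this by growing the complement of $F$ one point at a time. A similar deletion scheme is used for volume sampling in \cite{DW}.

\begin{theorem}\label{thr:sim}
Let $r\geq1$ and $w\geq0$ be given integers with $r+w\leq d$, and let $\mu$ be a probability measure on $\{F:\;r\leq|F|\leq r+w\}$. A set with law $\mu$ can be simulated exactly from an expected number of at most $(d+1)^{2w+2}$ values of $Q_\mu$.
\end{theorem}
\begin{proof}
Write $Q=Q_\mu$ and $j=d-r-w$. A trial starts from $S=\emptyset$. While $|S|<j$, it adds a point $x\notin S$ with probability
\[
\frac{Q(S\cup\{x\})}{(d-r-|S|)\,Q(S)},
\]
and is abandoned with the remaining probability. This is possible because
\[
\sum_{x\notin S}Q(S\cup\{x\})=\int(d-|F|-|S|)\,v_S(F)\,\mu(dF)\leq(d-r-|S|)\,Q(S).
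\]
The probabilities telescope along each of the $j!$ orderings, so a given $S$ of size $j$ is reached with probability $Q(S)/\binom{d-r}{j}$.

Next, evaluate $Q(\EE\setminus G)=\mu(\{F:\;F\subset G\})$ for all $G\subset\EE\setminus S$ with $|G|\geq r$. There are at most $(d+1)^w$ such sets, and the value is zero for smaller $G$. M\"obius inversion now yields $\mu(\{F\})$ for all $F\subset\EE\setminus S$. Return such an $F$ with probability $\mu(\{F\})\big/\big(Q(S)\binom{d-|F|}{j}\big)$, and abandon the trial otherwise.

Each $F$ avoids exactly $\binom{d-|F|}{j}$ sets of size $j$. Hence a trial returns $F$ with probability $\mu(\{F\})/\binom{d-r}{j}$, and the first successful trial has law $\mu$. The expected number of trials is $\binom{d-r}{w}\leq d^w$, and each uses at most $d^2+(d+1)^w$ values.
\end{proof}

\begin{remark}
For $w=0$ no trial is abandoned. The series \eqref{eq:crsm} may be stopped once the storms cover $\EE$. With unit margins each point is covered by $\Xi_i$ with probability at least $1/d$, so this takes $O(d\log d)$ storms on average. A CRSM with unit margins and storms of one size can thus be simulated exactly from an expected number of $O(d^3\log d)$ extremal coefficients.
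\end{remark}

\head{Recovery.}
Once storms can be simulated, the importance sampling idea of \cite{BDF} applies.

\begin{corollary}\label{cor:size}
Let $0<\eps\leq1/2$. The CRSMs with storm sizes in $[r,r+w]$ are recovered within the factor $1+\eps$ by a sequential design that uses at most $C(d+1)^{2w+4}\eps^{-2}$ extremal coefficients.
\end{corollary}
\begin{proof}
By \eqref{eq:palm} and Theorem~\ref{thr:sim}, we can simulate $F$ from $d^{-1}\sum_x\nu_x$. This law has the density $h(F)=d^{-1}\sum_{x\in F}1/\theta(\{x\})$ with respect to $\nu$. The variable $\ind_{F\cap K\neq\emptyset}/h(F)$ has mean $\theta(K)$ and lies in $[0,d\,\theta(K)]$. By Chernoff's inequality, the average of $n$ independent copies has relative error above $\eps/3$ with probability at most $2\exp\{-n\eps^2/(27d)\}$. For $n=\lceil Cd^2\eps^{-2}\rceil$, all $2^d$ averages are accurate with probability at least $0.9$. Dividing them by $1+\eps/3$ gives the factor $1+\eps$. Stopping at ten times the bound on the expected number of evaluations loses at most $0.1$ in probability.
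\end{proof}

\section{Sequential recovery of general laws}
\label{sec:general}

We now drop all restrictions on the storms.

\head{Minorants.}
The first step approximates every $v_K$ from below, using only a small family of avoidance indicators. The family depends on a reference measure $\mu$. It is essential that the inequality holds for all $F$, including those that $\mu$ does not charge.

\begin{lemma}\label{lem:minor}
Let $0<\delta\leq1/2$ and $W=\exp\{Cd^{1/3}\log^2(d/\delta)\}$ with a suitable $C$. For each probability measure $\mu$ on the subsets of $\EE$ there is a family $\sS(\mu)$ of at most $W$ sets with the following property. For every $K\subset\EE$ there is a function $\psi=\sum_{S\in\sS(\mu)}c_Sv_S$ such that
\[
\psi\leq v_K\ \text{ everywhere},\qquad\int(v_K-\psi)\,d\mu\leq4\delta,\qquad\sum_S|c_S|\leq W.
\]
\end{lemma}
\begin{proof}
Put $b=\lceil2\log(2d/\delta)\rceil$. If $b>d^{1/3}$, then $W\geq2^d$ for large $C$, and we may take all sets and $\psi=v_K$. Otherwise let
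\[
r=\lceil d^{1/3}\rceil,\qquad s=r^2,\qquad k=br\leq s,\qquad m=20s.
\]
The set $K$ is fixed in the first two steps.

\textsl{Step 1: a small neighbourhood of $K$.} Call $U\supset K$ \emph{good} if
\[
\mu(\{F:\;F\cap K=\emptyset,\ |F\cap U|>s\})\leq\delta.
\]
Let $F_1,F_2,\dots$ be independent with law $\mu$, and put $U_i=\EE\setminus(F_1\cup\dots\cup F_i)$. Suppose that $U_i$ contains $K$ and is not good. Then, with conditional probability above $\delta$, the set $U_{i+1}$ still contains $K$ and has lost more than $s$ points. This can happen at most $d/s$ times. Therefore some $U_i$ with $0\leq i\leq d$ is good with probability at least $\delta^{d/s}$. Choose $i$ uniformly in $\{0,\dots,d\}$ and set $U=U_i$. The law of $U$ does not depend on $K$, and $U$ is good with probability at least $\delta^{d/s}/(d+1)$.

\textsl{Step 2: a truncated polynomial.} Form $R$ by retaining each point of $U$ independently with probability $k/s$. Define
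\[
\psi(F)=\ind_{|F\cap R|\leq6k}\,P(|F\cap K|),\qquad P(a)=(1-a)\,q_{k,m}(a)^2.
\]
Since $P(0)=1$ and $P(a)\leq0$ for $a\geq1$, we have $\psi\leq v_K$. The choice of $b$ gives
\[
d\cosh^{-2}(2k/\sqrt m)\leq4d\,e^{-2b/\sqrt5}\leq\delta.
\]
So \eqref{eq:cheb} shows that, for $1\leq a\leq d$, the value $|P(a)|$ is at most $\delta$ if $a\leq m$, and at most $\delta(8a/m)^{2k}$ if $a>m$.

Suppose that $U$ is good. Fix $F$, and write $a=|F\cap K|$ and $u=|F\cap U|\geq a$. The count $\xi=|F\cap R|$ is binomial with mean $ku/s$. We bound the expectation of $v_K(F)-\psi(F)$ over $R$ in three cases.
\begin{enumerate}
\item If $a=0$ and $u\leq s$, it equals $\P\{\xi>6k\}\leq e^{-6k}\E e^{\xi}\leq e^{-k}\leq\delta$.
\item If $1\leq a\leq m$, it is at most $\delta$.
\item If $a>m$, put $t=u/m>1$. Then $\P\{\xi\leq6k\}\leq2^{6k}\E2^{-\xi}\leq2^{6k}e^{-10kt}$, so the expectation is at most $\delta(2^{12}t^2e^{-10t})^k\leq\delta$.
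\end{enumerate}
The remaining sets have $a=0$ and $u>s$. Their measure is at most $\delta$, and $v_K-\psi\leq1$ on them. Hence $\int(v_K-\psi)\,d\mu$ has conditional mean at most $2\delta$. By Markov's inequality and Step~1, it is at most $4\delta$ with probability at least
\[
\rho=\frac{\delta^{d/s}}{2(d+1)}.
\]

\textsl{Step 3: one family for all $K$.} Take $\lceil d/\rho\rceil$ independent copies of $R$. Since $2^d(1-\rho)^{d/\rho}<1$, they can be chosen so that, for every $K$, one of them gives an error of at most $4\delta$. Let $\sS(\mu)$ consist of all sets that differ from one of these copies in at most $8k+1$ points. Now expand
\[
\ind_{|F\cap R|\leq6k}=\sum_{T\subset R,\;|T|\leq6k}v_{R\setminus T}\prod_{x\in T}(1-v_{\{x\}}),\qquad|F\cap K|=\sum_{x\in K}(1-v_{\{x\}}).
\]
The polynomial $P$ is a product of $2k+1$ factors $1-a/z$ with $z\geq1$. Thus $\psi$ involves only sets from $\sS(\mu)$, and $\sum|c_S|\leq(2d+1)^{8k+1}$. Finally, $|\sS(\mu)|\leq\lceil d/\rho\rceil(d+1)^{8k+1}$. Both bounds are at most $W$.
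\end{proof}

\head{Certificates.}
By \eqref{eq:first}, lower approximations also produce upper ones. A law that agrees with $\mu$ on a few sets therefore agrees with it everywhere.

\begin{lemma}\label{lem:cert}
For each probability measure $\mu$ of full support there is a family $\sT(\mu)$ of at most $(2d+1)W$ sets with the following property. If $\pi$ is a probability measure and $|Q_\pi-Q_\mu|\leq\delta/W$ on $\sT(\mu)$, then $|Q_\pi(K)-Q_\mu(K)|\leq6d\delta$ for all $K$.
\end{lemma}
\begin{proof}
Let $\mu_x$ be $\mu$ conditioned on $x\in F$. Let $\sT(\mu)$ consist of $\sS(\mu)$ and of the sets $S$ and $S\cup\{x\}$ for $x\in\EE$ and $S\in\sS(\mu_x)$. If $\psi$ is the minorant of $v_K$ for $\mu$, then
\[
Q_\pi(K)\geq\int\psi\,d\pi\geq\int\psi\,d\mu-\delta\geq Q_\mu(K)-5\delta.
\]
For $x\in K$, let $\psi_x=\sum c_Sv_S$ be the minorant of $v_{K_x}$ for $\mu_x$. Since $\ind_{x\in F}\psi_x=\sum c_S(v_S-v_{S\cup\{x\}})$,
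\[
\int\ind_{x\in F}v_{K_x}\,d\pi\geq\int\ind_{x\in F}\psi_x\,d\mu-2\delta\geq\int\ind_{x\in F}v_{K_x}\,d\mu-6\delta.
\]
Summing over $x\in K$ and using \eqref{eq:first} yields $1-Q_\pi(K)\geq1-Q_\mu(K)-6d\delta$.
\end{proof}

\head{The design.}
A candidate that fails its certificate is corrected by an exponential tilt. The entropy argument that bounds the number of corrections is the multiplicative weights method, as used in \cite{HR,GHRU}.

\begin{theorem}\label{thr:main}
Let $0<\eps\leq1/2$.
\begin{enumerate}
\item[(i)] There is a deterministic sequential design that uses at most
\[
\exp\{Cd^{1/3}\log^2(d/\eps)\}
\]
extremal coefficients of an arbitrary max-stable $X$ and returns $\hat\theta$ with $\hat\theta\leq\theta\leq(1+\eps)\hat\theta$. In particular, it recovers all CRSMs within the factor $1+\eps$.
\item[(ii)] There is a deterministic sequential design that recovers all max-stable laws within the factor $1+\eps$ from at most $\exp\{C(d/\eps)^{1/3}\log^3(d/\eps)\}$ values of $\ell$.
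\end{enumerate}
\end{theorem}
\begin{proof}
(i) Put $\delta=\eps/(18d^2)$ and $\eta=\delta/W$. Fix $x$ and let $\pi=\nu_x$, so that $Q_\pi$ is available from \eqref{eq:palm}. Start with the uniform law $\mu$ on all subsets of $\EE$. In each round, evaluate $Q_\pi$ on $\sT(\mu)$, and stop if $|Q_\pi-Q_\mu|\leq\eta$ there. Otherwise pick a set $S$ where this fails, let $t=\pm\eta$ have the sign of $Q_\pi(S)-Q_\mu(S)$, and replace $\mu$ by the probability measure $\mu'$ proportional to $e^{tv_S}\mu$.

The relative entropy $H(\pi|\mu)$ is non-negative and initially at most $d\log2$. By Hoeffding's lemma,
\[
H(\pi|\mu')-H(\pi|\mu)=-tQ_\pi(S)+\log\int e^{tv_S}d\mu\leq-t\big(Q_\pi(S)-Q_\mu(S)\big)+\frac{t^2}8\leq-\frac78\eta^2.
\]
So the procedure stops after at most $1+d/\eta^2$ rounds. By Lemma~\ref{lem:cert}, $Q_{\nu_x}$ is then known everywhere with error at most $6d\delta$.

Do this for every $x$ and insert the results into the second formula of \eqref{eq:palm}. The error at $K$ is at most
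\[
6d\delta\sum_{x\in K}\theta(\{x\})\leq6d^2\delta\,\theta(K)=\frac\eps3\,\theta(K).
\]
Division by $1+\eps/3$ gives $\hat\theta$. The number of coefficients used is at most $Cd^3W^3\delta^{-2}$.

(ii) After $d$ evaluations and a rescaling we may assume unit margins. With $J$ from Lemma~\ref{lem:grid}, consider the max-stable vector with components $(1+\eps)^{-j}X(\{x\})$, indexed by $(x,j)\in\EE\times\{0,\dots,J\}$. Its extremal coefficients are exactly the values of $\ell$ at the grid-valued functions, and its dimension is at most $C(d/\eps)\log(d/\eps)$. Part (i) and Lemma~\ref{lem:grid} recover $\ell$ within the factor $(1+\eps)(1+2\eps)\leq1+4\eps$. It remains to replace $\eps$ by $\eps/4$.
\end{proof}

\begin{example}
Complete alternation cannot be weakened to strong subadditivity, as a construction from \cite{GHIM} shows. Let $8$ divide $d$. The capacity $\varphi(K)=\min(|K|,d/2)$ generates the average value at risk, cf.\ \cite[Ex.~9.5]{MS}. For a uniformly chosen $A$ of size $d/2$, put
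\[
\varphi_A(K)=\min\big(|K\setminus A|+\min(|K\cap A|,3d/8),\;d/2\big).
\]
Both capacities are strongly subadditive. They differ at $K$ only if $|K\cap A|>|K|/2+d/8$, which has probability at most $e^{-d/32}$. Since $\varphi(A)/\varphi_A(A)=4/3$, recovery within any smaller factor takes at least $e^{d/32}/3$ sequential evaluations.
\end{example}

\section{A lower bound for sequential designs}
\label{sec:lower}

A parity hidden on $k$ points changes one avoidance probability by $2^{-k}$. This is a standard source of lower bounds for inexact observations, see e.g.\ \cite{Fe}. With exact values the parity is visible from every set that contains the hidden points, for instance from $\EE$. We conceal it behind storms of small size and tiny random mass. The following lemma, which rests on the isolation argument of \cite{VV}, shows that such storms can imitate any signal on a short list of sets.

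\begin{lemma}\label{lem:interp}
Let $S_1,\dots,S_N\subset\EE$ be distinct, $N\geq2$, and put $L=\lceil6(1+\log_2d)\log N\rceil$. For each $j$ there are numbers $h_T$, $|T|\leq L$, such that $\sum_T|h_T|\leq(2d+1)^L$ and $\sum_Th_Tv_{S_i}(T)=\ind_{i=j}$ for all $i$.
\end{lemma}
\begin{proof}
Choose $u$ uniformly in $\{1,\dots,1+\lfloor\log_2d\rfloor\}$, and let $R$ contain each point independently with probability $p=2^{-u}$. For a set of size $t\geq1$, one value of $u$ gives $1/2\leq tp<1$, and then $tp(1-p)^{t-1}\geq1/(2e)$. So $R$ meets any given non-empty set in exactly one point with probability at least $1/(6(1+\log_2d))$. By the union bound, there are $R_1,\dots,R_L$ such that each $S_i\triangle S_j$, $i\neq j$, meets one of them in exactly one point. The function
\[
S\mapsto\prod_{l=1}^L\big(1-|R_l\cap(S\triangle S_j)|\big)
\]
equals $\ind_{i=j}$ at $S_i$. Each factor is affine in the variables $\ind_{x\notin S}$, with coefficients of total modulus at most $2d+1$. Expand the product and use $\prod_{x\in T}\ind_{x\notin S}=v_S(T)$.
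\end{proof}

\begin{theorem}\label{thr:lower}
Let $d$ be sufficiently large, and let $\eps=2^{-k}$ for an integer $2\leq k\leq d^{1/3}$. Every sequential design that recovers all CRSMs within the factor $1+\eps$ from their extremal coefficients uses at least $\lfloor d^{k/2}/20\rfloor$ of them. In particular, no polynomial in $d$ and $1/\eps$ bounds the required number of values of $\theta$ or of $\ell$.
\end{theorem}
\begin{proof}
Put $N=\lfloor d^{k/2}/20\rfloor$ and suppose that fewer coefficients suffice. Since $\theta(S)=Q_\nu(\emptyset)-Q_\nu(S)$, we may let the design observe $Q_\nu$ at exactly $N$ distinct sets. Here $\nu$ may charge the empty set, which does not affect $\theta$.

\textsl{The models.} Take $L$ from Lemma~\ref{lem:interp}. Let $D$ be the number of sets of size at most $L$, and put $\sigma=\eps/(2D^2)$. Let $g=(g_T)_{|T|\leq L}$ be a standard Gaussian vector, and let $A$ be an independent uniform set of size $k$. For $\tau\in\{-1,0,1\}$ define
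\[
\nu^{(\tau)}(\{F\})=2^{-d}\big(1+\tau(-1)^{|F\cap A|}\big)+\sigma(D+g_F)\ind_{|F|\leq L}.
\]
Its avoidance functional at $S$ equals
\begin{equation}\label{eq:answers}
2^{-|S|}+\tau\,2^{-|S|}\ind_{A\subset S}+\sigma\sum_{|T|\leq L}(D+g_T)\,v_S(T).
\end{equation}
Extend the design measurably to arbitrary real answers, and write $\P_\tau$ for the resulting probabilities.

With probability at least $1-1/D$, the Euclidean norm of $g$ is at most $D$. In this case $\nu^{(\tau)}$ is non-negative and its second part has mass at most $\eps$. Then $\theta(A)\leq1-\eps$ for $\tau=1$, and $\theta(A)\geq1$ for $\tau=-1$. Since $1/(1+\eps)>1-\eps$,
\begin{equation}\label{eq:errors}
\P_1\{\hat\theta(A)>1-\eps\}+\P_{-1}\{\hat\theta(A)\leq1-\eps\}\leq\frac23+\frac2D.
\end{equation}

\textsl{The likelihood ratio.} Condition on $A$ and on the randomness of the design. The vector $z\in\R^N$ of answers then determines the list $S_1,\dots,S_N$. For a fixed list, put $V=(v_{S_j}(T))_{j,T}$ and $y_j=2^{-|S_j|}\ind_{A\subset S_j}$. The matrix $V$ has rank $N$ by Lemma~\ref{lem:interp}. By \eqref{eq:answers}, the answers to this list are Gaussian with covariance $\sigma^2VV^\top$, and $\tau$ shifts their mean by $\tau y$. On the set of those $z$ that generate the list, the density of the sequential answers coincides with this Gaussian density. Hence, under $\P_0$, the likelihood ratio of the answers for $\tau=\pm1$ is
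\begin{equation}\label{eq:LR}
\exp\Big\{\frac{\tau\langle h,g\rangle}{\sigma}-\frac{\|h\|^2}{2\sigma^2}\Big\},
\end{equation}
where $h=V^\top(VV^\top)^{-1}y$ is the solution of $Vh=y$ with the least norm.

Let $\Omega_0$ be the event that $\|g\|\leq D$ and no $S_j$ with $|S_j|\leq\sqrt d$ contains $A$. Under $\P_0$ the list is independent of $A$, so that
\[
\P_0(\Omega_0)\geq1-1/D-Nd^{-k/2}\geq0.9.
\]
On $\Omega_0$ all $y_j$ are at most $2^{-\sqrt d}$, and Lemma~\ref{lem:interp} gives $\|h\|\leq N2^{-\sqrt d}(2d+1)^L$. Since $L\leq Cd^{1/3}\log^2d$ and $D\leq(d+1)^L$,
\[
\|h\|D/\sigma\leq2^{-\sqrt d}\exp\{Cd^{1/3}\log^3d\}\to0.
\]
For large $d$, the ratio \eqref{eq:LR} is therefore at least $0.9$ on $\Omega_0$ for both signs. The events in \eqref{eq:errors} are complementary, so its left-hand side is at least $0.9\,\P_0(\Omega_0)\geq0.81$. This is a contradiction. For the last assertion take $k=\lfloor\log_2d\rfloor$.
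\end{proof}

\section{Stationarity}
\label{sec:stat}

Translation invariance might be expected to remove these obstacles. In fact every extremal coefficient functional with comparable margins can be encoded in a stationary CRSM on $\Z$, within a window of polynomial length.

\begin{proposition}\label{prop:stat}
Let $u=\lceil60\log d\rceil$ and $D=4^u$. There are sets $B_x,C_x\subset\{0,\dots,D-1\}$, $x\in\EE$, with the following property. For each extremal coefficient functional $\theta$ on $\EE$,
\begin{equation}\label{eq:stat}
\theta^*(K)=\sum_{t\in\Z}\theta(\{x:\;t\in K+C_x\})
\end{equation}
is the extremal coefficient functional of a stationary CRSM on $\Z$. If $\theta(\{x\})\geq\theta(\EE)/d$ for all $x$, then
\[
\theta(A)\leq D^{-1}\theta^*\Big(\bigcup_{x\in A}B_x\Big)\leq(1+1/d)\,\theta(A),\qquad A\subset\EE.
\]
\end{proposition}
\begin{proof}
Form $I_x$ by choosing one element from each pair $\{2i,2i+1\}$, $0\leq i<u$, uniformly and independently. For $x\neq y$, the size $w=|I_x\setminus I_y|=|I_y\setminus I_x|$ is less than $u/4$ with probability at most $e^{-u/8}$. So the sets can be chosen with $w\geq u/4$ for all pairs.

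Let $B_x$ consist of the integers below $D$ whose non-zero binary digits lie in positions from $I_x$, and let $C_x$ be defined likewise by the complement of $I_x$. Then $B_x+C_x=\{0,\dots,D-1\}$. For $x\neq y$, adding an element of $B_x$ to one of $C_y$ without carrying leaves three possible digits in $w$ positions, one in another $w$ positions, and two elsewhere. Hence $|B_x+C_y|\leq(3/4)^wD\leq d^{-4}D$.

Put $C_F=\bigcup_{x\in F}C_x$, and define $B_A$ in the same way. Then $\theta^*(K)=\int|K+C_F|\,\nu(dF)$, which belongs to the CRSM generated by all translates of the storms $-C_F$, cf.\ \cite[Rem.~9.8]{MS}. Moreover,
\[
0\leq|B_A+C_F|-D\,\ind_{A\cap F\neq\emptyset}\leq d^{-2}D.
\]
Integrate, and use $\theta(\EE)\leq d\,\theta(A)$ for non-empty $A$.
\end{proof}

\begin{corollary}
Consider the restrictions of stationary CRSMs on $\Z$ to a window of $n$ consecutive sites. For any fixed $\alpha>1$ and large $n$, recovery within the factor $\alpha$ by a fixed design requires at least $\exp(n^c)$ evaluations. Recovery within the factor $1+1/n$ by a sequential design requires at least $n^{c\log n}$ evaluations.
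\end{corollary}
\begin{proof}
Take $d=\lfloor n^{1/85}\rfloor$, so that $D\leq n$ for large $n$. The models in the proofs of Theorems~\ref{thr:fixed} and~\ref{thr:lower} satisfy $\theta(\{x\})\geq\theta(\EE)/d$. By \eqref{eq:stat}, each evaluation in the window is determined by at most $2n^2$ values of $\theta$, at sets that do not depend on $\theta$. A design for the window thus yields a design of the same type for these models, and its factor grows by at most $1+1/d$. Apply the two lower bounds, the second with $k=\lfloor\log_2(d/3)\rfloor$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFS} L.~Babai, P.~Frankl and J.~Simon. Complexity classes in communication complexity theory. In \emph{Proc.\ 27th FOCS}, 337--347, 1986.

\bibitem{BDF} A.~Badanidiyuru, S.~Dobzinski, H.~Fu, R.~Kleinberg, N.~Nisan and T.~Roughgarden. Sketching valuation functions. In \emph{Proc.\ 23rd SODA}, 1025--1035, 2012.

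\bibitem{BEM} M.~Bateni, H.~Esfandiari and V.~Mirrokni. Almost optimal streaming algorithms for coverage problems. arXiv:1610.08096, 2016.

\bibitem{CH} D.~Chakrabarty and Z.~Huang. Testing coverage functions. arXiv:1205.1587, 2012.

\bibitem{DW} M.~Derezi\'nski and M.~K. Warmuth. Reverse iterative volume sampling for linear regression. \emph{J. Mach. Learn. Res.}, 19, 2018.

\bibitem{DKR} I.~Diakonikolas, D.~M. Kane and L.~Ren. Faster algorithms for agnostically learning disjunctions and their implications. In \emph{Proc.\ 38th COLT}, 2025.

\bibitem{Fe} V.~Feldman. A complete characterization of statistical query learning with applications to evolvability. \emph{J. Comput. System Sci.}, 78:1444--1459, 2012.

\bibitem{GHIM} M.~X. Goemans, N.~J.~A. Harvey, S.~Iwata and V.~Mirrokni. Approximating submodular functions everywhere. In \emph{Proc.\ 20th SODA}, 535--544, 2009.

\bibitem{GHRU} A.~Gupta, M.~Hardt, A.~Roth and J.~Ullman. Privately releasing conjunctions and the statistical query barrier. In \emph{Proc.\ 43rd STOC}, 803--812, 2011.

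\bibitem{HR} M.~Hardt and G.~N. Rothblum. A multiplicative weights mechanism for privacy-preserving data analysis. In \emph{Proc.\ 51st FOCS}, 61--70, 2010.

\bibitem{LN} N.~Linial and N.~Nisan. Approximate inclusion-exclusion. \emph{Combinatorica}, 10:349--365, 1990.

\bibitem{Mo} I.~Molchanov. Convex geometry of max-stable distributions. \emph{Extremes}, 11:235--259, 2008.

\bibitem{MS} I.~Molchanov and K.~Strokorb. Max-stable random sup-measures with comonotonic tail dependence. \emph{Stochastic Process. Appl.}, 126:2835--2859, 2016.

\bibitem{Ra} A.~A. Razborov. Quantum communication complexity of symmetric predicates. \emph{Izv. Math.}, 67:145--159, 2003.

\bibitem{ST} M.~Schlather and J.~Tawn. Inequalities for the extremal coefficients of multivariate extreme value distributions. \emph{Extremes}, 5:87--102, 2002.

\bibitem{Sp} R.~\v Spalek. A dual polynomial for OR. arXiv:0803.4516, 2008.

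\bibitem{SS} K.~Strokorb and M.~Schlather. An exceptional max-stable process fully parameterized by its extremal coefficients. \emph{Bernoulli}, 21:276--302, 2015.

\bibitem{VV} L.~G. Valiant and V.~V. Vazirani. NP is as easy as detecting unique solutions. \emph{Theoret. Comput. Sci.}, 47:85--93, 1986.

\bibitem{YSC} R.~Yuen, S.~Stoev and D.~Cooley. Distributionally robust inference for extreme Value-at-Risk. \emph{Insurance Math. Econom.}, 92:70--89, 2020.

\end{thebibliography}

\end{document}
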